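\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Odr}{\mathcal{O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Eigenvalue asymptotics for the damped wave equation]
{A short proof of the eigenvalue asymptotics and the trace formula
for the linear damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borisov and Freitas on the
complete asymptotic expansion of the Dirichlet eigenvalues of a damped
string. Their construction of a fundamental system is replaced by one
elementary identity. The proof needs one derivative less on the
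coefficients and gives a formula for every term of the expansion. The
same identity yields their trace formula.
\end{abstract}

\maketitle

\section{Introduction}

A string of unit length with fixed ends, damping $a$ and potential $b$
is governed by the equation
\[
w_{tt}+2a(x)w_t=w_{xx}+b(x)w,\qquad w(0,t)=w(1,t)=0.
\]
Its modes $w=\E^{\lambda t}u(x)$ are found from the eigenvalue problem
\begin{align}
&u''=(\lambda^2+2\lambda a-b)u,\quad x\in(0,1),\label{eq}\\
&u(0)=u(1)=0.\label{bc}
\end{align}
For $b=0$, the leading behaviour of the large eigenvalues was predicted
by Chen et al.~\cite{CFNS} and established by Cox and Zuazua~\cite{CZ}.
Borisov and Freitas~\cite{BF} obtained the expansion to all orders,
together with a spectral characterization of constant damping and a
trace formula. Their proof constructs two exact solutions of~\eqref{eq}
with prescribed WKB expansions. Each is found by solving an integral
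equation, starting from one end of the interval or the other according
to the sign of $\RE\lambda$. This fundamental system is also the basis
of later work on metric graphs~\cite{FL}; for general constructions of
such systems see~\cite{KS,Y}. For singular coefficients,
Pronska~\cite{P} found the leading terms by means of a transformation
operator.

Our aim is to show that no fundamental system is needed. Let $u$ be the
shooting solution, and let $p_\pm$ be approximate solutions of the two
Riccati equations associated with~\eqref{eq}. The functions
$u'\pm p_\pm u$ satisfy first order equations with small source terms.
Integrating these from $x=0$ and subtracting gives an identity for $u$,
which first bounds $u$ and then determines it to the required accuracy.
There is no integral equation to solve, no division into half-planes,
and no remainder to differentiate. The eigenvalues are then obtained by
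inverting a single rational function, and the trace formula follows
from one contour integral in place of the infinite products
of~\cite{BF}.

Several ingredients are borrowed. The recursion defining $p_\pm$ is the
WKB recursion used in~\cite{BF}. Counting the zeros of the shooting
function by Rouch\'e's theorem follows~\cite{CZ,BF}, and the shooting
solution is already estimated directly, to leading order, in~\cite{CZ}.
Comparison with an approximate solution and absorption of a weighted
maximum are classical devices~\cite{O,T}, as is the computation of
regularized sums by contour integration~\cite{LS}. An exact,
$\lambda$-independent Riccati solution is used in~\cite{P} to pass to a
first order system. What we add is the combination of these ideas in
identity~\eqref{key}, which treats all orders at once.

The results are stated in Section~\ref{sec2}. Sections~\ref{sec3}
and~\ref{sec4} contain the whole proof of the expansion, and
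Section~\ref{sec5} that of the trace formula. Only elementary facts on
linear differential equations and holomorphic functions are assumed.

\section{Notation and results}\label{sec2}

The functions $a$ and $b$ are real-valued, and
$\av{f}:=\int_0^1f(x)\di x$. Let $u(x,\lambda)$ solve~\eqref{eq} with
$u(0,\lambda)=0$, $u'(0,\lambda)=1$. The eigenvalues are the zeros of
the entire function
\[
\gamma(\lambda):=u(1,\lambda),
\]
and we count them with their multiplicities as zeros. They lie
symmetrically about the real axis. By Lemma~\ref{count} below, every
horizontal strip contains finitely many of them, and the number of real
ones is even. We can therefore label them $\lambda_n$,
$n\in\mathbb{Z}\setminus\{0\}$, so that
\[
\dots\leqslant\IM\lambda_{-2}\leqslant\IM\lambda_{-1}\leqslant0
\leqslant\IM\lambda_1\leqslant\IM\lambda_2\leqslant\dots,
\]
with $\lambda_{-n}=\overline{\lambda_n}$ whenever $\lambda_n$ is not
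real.

\begin{theorem}\label{main}
Let $m\geqslant1$, $a\in C^m[0,1]$ and $b\in C^{m-1}[0,1]$. Then
\begin{equation}\label{exp}
\lambda_n=\pi n\iu+\sum_{j=0}^{m-1}c_jn^{-j}+\Odr(|n|^{-m}),
\qquad n\to\pm\infty.
\end{equation}
Here $c_0=-\av{a}$, and the other coefficients are given explicitly
by~\eqref{cj}. The next two, present for $m\geqslant2$ and
$m\geqslant3$ respectively, are
\begin{equation}\label{c12}
\begin{aligned}
c_1&=\frac{\av{a^2+b}}{2\pi\iu},\\
c_2&=\frac{1}{2\pi^2}\left[\av{a(a^2+b)}-\av{a}\av{a^2+b}
+\frac{a'(1)-a'(0)}{2}\right].
\end{aligned}
\end{equation}
\end{theorem}

This contains \cite[Theorem~1]{BF}, where~\eqref{exp} is proved for
$a\in C^{m+1}[0,1]$, $b\in C^m[0,1]$. The next two statements are also
due to Borisov and Freitas, again with one more derivative on each
coefficient.

\begin{corollary}\label{const}
Let $a\in C^2[0,1]$ and $b\in C^1[0,1]$. The damping is constant
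exactly when $c_0^2=2\pi\iu c_1-\av{b}$, and its value is then $-c_0$.
\end{corollary}

\begin{theorem}\label{trace}
Let $a\in C^2[0,1]$ and $b\in C^1[0,1]$. Then
\[
\sum_{n=1}^{\infty}(\lambda_n+\lambda_{-n}-2c_0)
=\frac{a(0)+a(1)}{2}-\av{a}.
\]
\end{theorem}

Below, $C$ and the constants in $\Odr(\cdot)$ depend only on $a$, $b$
and $m$. In particular, all estimates are uniform in $x$ and in
$\arg\lambda$.

\section{Asymptotics for the shooting function}\label{sec3}

Let $a$ and $b$ be as in Theorem~\ref{main}, and let $|\lambda|$ be
large. Put $\phi_0^\pm:=a$ and, for $0\leqslant j\leqslant m-2$,
\begin{equation}\label{rec}
2\phi_{j+1}^\pm:=\pm(\phi_j^\pm)'
-\sum_{k=0}^{j}\phi_k^\pm\phi_{j-k}^\pm-\delta_{j0}\,b,
\end{equation}
where $\delta_{j0}$ is the Kronecker symbol. By induction,
$\phi_j^\pm\in C^{m-j}[0,1]$. We may thus define
\[
p_\pm:=\lambda+\sum_{j=0}^{m-1}\phi_j^\pm\lambda^{-j},\qquad
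\rho_\pm:=\lambda^2+2\lambda a-b\pm p_\pm'-p_\pm^2 .
\]
The positive powers of $\lambda$ cancel in $\rho_\pm$, and~\eqref{rec}
says that the coefficient of $\lambda^{-j}$ vanishes for
$0\leqslant j\leqslant m-2$. Hence $\rho_\pm=\Odr(|\lambda|^{1-m})$.

By~\eqref{eq}, the functions $f_\pm:=u'\pm p_\pm u$ satisfy
\[
f_\pm'=\pm p_\pm f_\pm+\rho_\pm u,\qquad f_\pm(0)=1.
\]
We integrate these two equations with the help of the factors
$E_\pm(x,t):=\exp\big(\pm\int_t^xp_\pm\big)$ and subtract the results.
Since $f_+-f_-=(p_++p_-)u$, this gives
\begin{equation}\label{key}
\begin{aligned}
\big(p_+(x)+p_-(x)\big)u(x)&=E_+(x,0)-E_-(x,0)\\
&\quad+\int_0^x\big[E_+(x,t)\rho_+(t)-E_-(x,t)\rho_-(t)\big]u(t)\di t.
\end{aligned}
\end{equation}

Let $\sigma:=|\RE\lambda|$ and
$M:=\max_{x\in[0,1]}\E^{-\sigma x}|u(x)|$. As $p_\pm-\lambda$ is
bounded, we have $|p_++p_-|\geqslant|\lambda|$ and
$|E_\pm(x,t)|\leqslant C\E^{\sigma(x-t)}$ for $t\leqslant x$. The
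integral in~\eqref{key} is therefore at most
$C|\lambda|^{1-m}M\E^{\sigma x}$ in modulus, and~\eqref{key} gives
\[
|\lambda|M\leqslant C+CM.
\]
Thus $M=\Odr(|\lambda|^{-1})$, so the integral is in fact
$\Odr(|\lambda|^{-m}\E^{\sigma x})$. Taking $x=1$, we have proved the
following.

\begin{lemma}\label{shoot}
As $\lambda\to\infty$ in the complex plane,
\begin{equation}\label{gam}
\big(p_+(1)+p_-(1)\big)\gamma(\lambda)=\E^{\av{p_+}}-\E^{-\av{p_-}}
+\Odr\big(|\lambda|^{-m}\E^{|\RE\lambda|}\big).
\end{equation}
\end{lemma}

\section{Asymptotics of the eigenvalues}\label{sec4}

We first locate the $n$th eigenvalue roughly. Write $z:=\lambda+\av{a}$
and $g(z):=z\gamma(z-\av{a})$.

\begin{lemma}\label{count}
For all large $n$, exactly $2n$ eigenvalues lie in the strip
$|\IM\lambda|<\pi(n+\frac12)$. For all large $|n|$,
\begin{equation}\label{box}
|\IM\lambda_n-\pi n|\leqslant\pi/2,\qquad |\RE\lambda_n+\av{a}|<1.
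\end{equation}
\end{lemma}

\begin{proof}
Since $\av{p_\pm}=z+\Odr(|z|^{-1})$ and $p_+(1)+p_-(1)=2z+\Odr(1)$,
Lemma~\ref{shoot} gives
\[
g(z)=\sinh z+\Odr\big(|z|^{-1}\E^{|\RE z|}\big).
\]
From $|\sinh z|^2=\sinh^2(\RE z)+\sin^2(\IM z)$ we see that
\begin{equation}\label{sinh}
|\sinh z|\geqslant\tfrac14\E^{|\RE z|}\quad\text{if }\
|\RE z|\geqslant1\ \text{ or }\ \IM z\in\pi(\mathbb{Z}+\tfrac12).
\end{equation}
So $|g(z)-\sinh z|<|\sinh z|$ at all such points of large modulus. In
particular, the large zeros of $g$ satisfy $|\RE z|<1$. By Rouch\'e's
theorem, for large $n$ and every $L\geqslant\pi(n+\frac12)$, the
function $g$ has exactly $2n+1$ zeros in the rectangle $|\RE z|<L$,
$|\IM z|<\pi(n+\frac12)$. One of them comes from the factor $z$, so the
strip contains exactly $2n$ eigenvalues. By symmetry these are
$\lambda_{\pm1},\dots,\lambda_{\pm n}$. Comparing the strips for $n-1$
and $n$ gives~\eqref{box}.
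\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the rational function
\[
\Theta(\lambda):=\tfrac12\av{p_++p_-}
=\lambda+\sum_{j=0}^{m-1}\theta_j\lambda^{-j},\qquad
\theta_j:=\tfrac12\av{\phi_j^++\phi_j^-}.
\]
Put $\lambda=\lambda_n$ in~\eqref{gam} and multiply by
$\E^{\av{p_-}}$, which is bounded by~\eqref{box}. We obtain
$\E^{2\Theta(\lambda_n)}=1+\Odr(|n|^{-m})$, so $\Theta(\lambda_n)$ lies
within $\Odr(|n|^{-m})$ of a point of $\pi\iu\mathbb{Z}$. Since
$\IM\Theta(\lambda_n)=\IM\lambda_n+o(1)$, by~\eqref{box} this point is
$\pi n\iu$ for large $|n|$:
\begin{equation}\label{quant}
\Theta(\lambda_n)=\pi n\iu+\Odr(|n|^{-m}).
\end{equation}

The function $1/\Theta(1/\zeta)=\zeta+\Odr(\zeta^2)$ is holomorphic and
invertible near $\zeta=0$. Hence, for large $|\lambda|$, the relation
$w=\Theta(\lambda)$ is inverted by a convergent series
\[
\lambda=w+\sum_{j=0}^{\infty}d_jw^{-j},\qquad d_0=-\theta_0=-\av{a}.
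\]
Substituting~\eqref{quant} for $w$ gives~\eqref{exp}, with
$c_j=d_j(\pi\iu)^{-j}$.

It remains to identify the coefficients. For $j\geqslant1$ we have
$2\pi\iu d_j=\oint\lambda\,\Theta^{j-1}\Theta'\di\lambda$, the integral
being taken over a large circle. Integration by parts gives Lagrange's
inversion formula
\begin{equation}\label{cj}
c_j=-\frac{1}{j(\pi\iu)^j}\operatorname*{Res}_{\lambda=0}
\Theta(\lambda)^j,\qquad 1\leqslant j\leqslant m-1.
\end{equation}
In particular, $c_1=-\theta_1/(\pi\iu)$ and
$c_2=(\theta_2+\theta_0\theta_1)/\pi^2$. From~\eqref{rec},
\[
\phi_1^\pm=\tfrac12(\pm a'-a^2-b),\qquad
\phi_2^++\phi_2^-=\tfrac12a''+a(a^2+b).
\]
Thus $\theta_1=-\frac12\av{a^2+b}$ and
$\theta_2=\frac14\big(a'(1)-a'(0)\big)+\frac12\av{a(a^2+b)}$, which
yields~\eqref{c12}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{const}]
As in~\cite{BF}, it suffices to note that
$2\pi\iu c_1-\av{b}-c_0^2=\av{(a-\av{a})^2}$.
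\end{proof}

\section{Regularized trace formula}\label{sec5}

To prove Theorem~\ref{trace}, we use Lemma~\ref{shoot} with $m=2$. Put
\[
\delta:=\frac{a(1)-a(0)}{2},\qquad T:=\frac{a(0)+a(1)}{2}-\av{a}.
\]
Then $\av{p_\pm}=z+(\theta_1\pm\delta)z^{-1}+\Odr(|z|^{-2})$ and
$p_+(1)+p_-(1)=2(z+T+\delta)+\Odr(|z|^{-1})$. Let $\Gamma_n$ be the
boundary of the square $|\RE z|,|\IM z|<\pi(n+\frac12)$, with $n$
large. By~\eqref{gam} and~\eqref{sinh}, on $\Gamma_n$ the function
$\coth z$ is bounded uniformly in $n$ and
\[
h(z):=\frac{g(z)}{\sinh z}=1+\frac{\theta_1\coth z-T}{z}+\Odr(n^{-2}).
\]
The principal branch of $\log h$ is therefore defined along $\Gamma_n$.

By the proof of Lemma~\ref{count}, the zeros of $g$ inside $\Gamma_n$
are $0$ and $\lambda_k-c_0$, $0<|k|\leqslant n$. The zeros of $\sinh z$
inside $\Gamma_n$ add up to zero. The residue theorem and integration
by parts give
\begin{align*}
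\sum_{0<|k|\leqslant n}(\lambda_k-c_0)
&=\frac{1}{2\pi\iu}\oint_{\Gamma_n}z\,\frac{h'(z)}{h(z)}\di z
=-\frac{1}{2\pi\iu}\oint_{\Gamma_n}\log h(z)\di z\\
&=T-\frac{\theta_1}{2\pi\iu}\oint_{\Gamma_n}\frac{\coth z}{z}\di z
+\Odr(n^{-1}).
\end{align*}
The last integral vanishes, because its integrand is even and
$\Gamma_n$ is symmetric about the origin. Letting $n\to\infty$ proves
Theorem~\ref{trace}. \qed

\end{document}
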